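# A Short Proof of the Scalability Barrier for Transaction Fee Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Chung, and Wu proved that approximate incentive compatibility cannot produce a scalable transaction fee mechanism without cryptography. If blocks hold $k$ transactions, bids are at most $M$, and no user, miner, or miner-user pair can gain more than $\epsilon$ by deviating, then the social welfare is $O(k^3\epsilon\log(M/\epsilon+1)+k^2\epsilon)$.

We give a short, self-contained proof of this theorem with its original constants. The proof consists of one telescoping sum, one congestion argument, and an inequality that bounds the largest miner revenue in terms of itself. It also avoids a step of the original proof that appears to lose a factor exponential in $k$. The same sum gives short proofs of their two other impossibility theorems. Finally, we give a mechanism showing that the barrier is tight.

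## 1 Introduction

Blockchains sell the space in each block through an auction called a *transaction fee mechanism* (TFM). The auction is run by a miner, who has interests of its own and can make binding deals with bidders. Following Roughgarden [Rou21] and Chung and Shi [CS23], one asks for three guarantees:

- *User incentive compatibility (UIC):* no user gains by departing from truthful bidding.
- *Miner incentive compatibility (MIC):* the miner does not gain by departing from the prescribed rules.
- *Side-contract-proofness (SCP):* the miner and a few users do not gain by deviating together.

Chung and Shi showed that no non-trivial TFM has all three when blocks are finite. Shi, Chung, and Wu [SCW22] then examined two ways out: tolerating gains of up to $\epsilon$, and running the auction by multi-party computation (MPC). Together, the two allow social welfare proportional to the size of the bids. In the *plain model*, which has no cryptography, welfare can grow only logarithmically in the bids. This *scalability barrier* is what separates the two models under approximate incentive compatibility.

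The barrier also has the most involved proof among their plain-model results, so we ask:

> *Is there a direct argument for the scalability barrier, and does it give the right bound?*

### 1.1 Our Results and Contributions

**A short proof of the barrier.** Our main contribution is a new proof of the following theorem. Section 3 gives the full statement, including the bounds on miner revenue and on each user's utility.

**Theorem 1.1** (Scalability barrier; [SCW22, Theorems 1.3 and 4.1]). *Consider a possibly randomized plain-model TFM with block size $k$ that satisfies $\epsilon$-UIC, $\epsilon$-MIC, and $\epsilon$-SCP for coalitions with one user. On bids of at most $M$, its expected social welfare is $O(k^3\epsilon\log(M/\epsilon+1)+k^2\epsilon)$.*

The original proof develops an approximate payment sandwich and compares areas under allocation and utility curves. It then runs one induction for blocks of equal bids and another to admit lower bids. We need none of these steps. Our key observation is that deleting a bid costs the miner only a $\frac1{2k}$ *fraction* of that bidder's utility, plus a logarithmic term. The fraction is small enough that we can delete all the bids of an arbitrary block and add up the losses.

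**A step in the original proof.** The small fraction also matters for correctness. Lemma 4.5 of [SCW22] deletes bids one at a time and charges each deletion the bidder's *whole* utility. Let $d_r$ be the revenue shortfall, relative to a congested world, after $r$ deletions. The inequalities used there bound the utility by $d_r+2\epsilon$, and hence give
$$d_{r+1}\le 2d_r+O(\epsilon\log(M/\epsilon)).$$
The text computes two steps and concludes that $d_{r+1}-d_r$ grows linearly in $r$. As far as we can see, the recurrence supports only a bound of order $2^k\epsilon\log(M/\epsilon)$. Our proof shows that the theorem is nevertheless true as stated.

**The other impossibility results.** In Section 4, our telescoping lemma reproves the limit on miner revenue [SCW22, Theorems 1.2 and 3.4]. It also reproves the MPC-assisted impossibility for two colluding users [SCW22, Theorems 1.7 and 5.5].

**Tightness.** The staircase mechanism of [SCW22, Appendix B] attains welfare $\Theta(k^2\epsilon)$, and the gap to the upper bound is left open there. Our proof slightly sharpens the logarithm, and Appendix A matches the sharpened bound. The proof of Theorem 1.1 does not depend on that appendix.

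**Theorem 1.2** (Tight bounds). *Suppose that values lie in $[0,M]$ with $M\ge k^2\epsilon$, and let $L=\log(1+M/(k^2\epsilon))$. Over all mechanisms as in Theorem 1.1 and all bid vectors, the largest expected miner revenue is $\Theta(k^2\epsilon L)$, and the largest expected social welfare is $\Theta(k^3\epsilon L)$.*

### 1.2 Additional Related Work

Several of our ingredients are borrowed. Adding up incentive constraints along a chain of bids is the classical route to Myerson's payment identity [Mye81]. Goldberg and Hartline [GH05] use it for coalitions, and [SCW22] uses it with additive slack, taking both equal and halving steps. Flooding the auction with identical users comes from [CS23] and [SCW22, Lemma 4.7]. Using MIC to delete a zero bid is also from [SCW22]. What we add is a weighted form of the telescoping sum, with step ratio close to $1$, and the self-bounding argument that it permits.

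Wu, Shi, and Chung [WSC23] extend the two results of Section 4 to a model with a known number of honest users. Chung, Roughgarden, and Shi [CRS24] prove a finite-block impossibility for another notion of collusion resilience under strict incentives. Zhang, Park, and Wu [ZPW26] cite the barrier while studying a different requirement. We know of no other proof of the barrier and no earlier matching mechanism.

## 2 Model and Definitions

We use the model of [SCW22], and theorem numbers refer to its arXiv version. As in that paper, $\log$ is to base $2$. We write $\mathbf b_{-i}$ for the bid vector $\mathbf b$ with user $i$'s bid deleted.

### 2.1 Transaction Fee Mechanisms

**Plain model.** Each user has a non-negative true value and, if honest, submits it as a single bid. The miner applies an *inclusion rule* to select a *block* of at most $k$ bids. From the block alone, the blockchain determines which bids are confirmed, their payments, and the miner revenue. All rules may be randomized.

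An unconfirmed bid pays nothing, and a confirmed bid pays between $0$ and its amount. The revenue lies between $0$ and the total payment.

The honest mechanism is *symmetric*, meaning that identities serve only to break ties. Thus the distribution of the revenue, and of the multiset of triples (amount, confirmation, payment), depends only on the amounts bid. Equal bids may be treated differently. A bid whose amount is unique is treated the same way whoever submits it.

**Strategy space.** A strategic user may misreport, abstain, or add fake bids of value $0$. A strategic miner may add fake bids and output any block. A coalition may combine these moves after seeing all other bids.

**MPC-assisted model.** Here a trusted functionality applies the rules to all submitted bids. Strategic players choose only which bids to submit, and do so without seeing the others. A $\rho$ fraction of the miners receives a $\rho$ fraction of the revenue. This model appears only in Section 4.

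### 2.2 Defining Incentive Compatibility

A user's utility is its value if confirmed, minus its payments. The miner's utility is its revenue minus the payments of its fake bids. Utilities add within a coalition, and the *social welfare* is the sum over all players.

When the mechanism runs honestly on $\mathbf b$, let $x_i(\mathbf b)$ be user $i$'s confirmation probability, $p_i(\mathbf b)$ its expected payment, and $\mu(\mathbf b)$ the expected revenue. A truthful user has expected utility
$$\mathsf{util}^i(\mathbf b)=b_i\,x_i(\mathbf b)-p_i(\mathbf b)\ge0 .$$

**Definition 2.1.** A plain-model TFM is *$\epsilon$-UIC*, *$\epsilon$-MIC*, or *$\epsilon$-SCP* if, respectively, a user, the miner, or the miner together with one user can never raise its expected utility by more than $\epsilon$ over honest play. This must hold for all true values and all bids of the other users.

The *Bayesian* notions for the MPC-assisted model also average over the other users' bids, drawn i.i.d. from a distribution $\mathcal D$. There, MIC concerns at most a $\rho$ fraction of the miners, and $(\rho,c)$-SCP concerns such miners together with at most $c$ users. We omit $\epsilon$ when it is $0$.

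## 3 The Scalability Barrier in the Plain Model

**Theorem 3.1.** *Let $\epsilon>0$, and consider a possibly randomized plain-model TFM with block size $k$ that is $\epsilon$-UIC, $\epsilon$-MIC, and $\epsilon$-SCP. Let $\mathbf b$ be a vector of truthful bids, $M=\max(\mathbf b)$, and $\ell=\log(M/\epsilon+1)$. Then:*

- *the expected miner revenue is at most $12k^2\epsilon\ell+2k\epsilon$;*
- *each user's expected utility, conditioned on inclusion in the block, is at most $12k^2\epsilon\ell+(2k+1)\epsilon$;*
- *the expected social welfare is $O(k^3\epsilon\ell+k^2\epsilon)$.*

*Moreover, these three quantities are at most $\Lambda$, $\Lambda+2\epsilon$, and $(k+1)(\Lambda+2\epsilon)$, respectively, where*
$$\Lambda=k^2\epsilon\,(10L+12),\qquad L=\log\Big(1+\frac{M}{k^2\epsilon}\Big).$$

The case $M=0$ is trivial, so fix $M>0$. **All values and bids in this section lie in $[0,M]$.** In particular, the theorem applies to mechanisms that are incentive compatible only on that range.

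### 3.1 Proof Roadmap

Let $R$ be the supremum of the expected miner revenue over all blocks. It is finite, since $R\le kM$.

Congestion shows that no user's utility exceeds $R+2\epsilon$. A telescoping sum shows that deleting a bid lowers the revenue by at most $\frac1{2k}$ times the bidder's utility, plus a small error. A block is empty after $k$ deletions, so $R$ is at most $R/2$ plus the errors.

### 3.2 Detailed Proof

#### 3.2.1 A Weighted Telescoping Sum

Given $x:[0,v]\to[0,1]$, call a function $f:[0,v]\to\mathbb R$ *$\epsilon$-truthful for $x$* if
$$f(y)\ \ge\ f(z)+(y-z)\,x(z)-\epsilon\qquad\text{for all }y,z\in[0,v].$$
To interpret this, let $f(z)$ be the honest payoff at value $z$, and let $x(z)$ be the confirmation probability. A player with value $y$ who bids $z$ obtains $f(z)+(y-z)x(z)$. The condition says that this gains at most $\epsilon$.

**Lemma 3.2.** *Let $u$ be $\epsilon_u$-truthful and $w$ be $\epsilon_w$-truthful for the same $x$. For every real $q\ge1$ and integer $T\ge1$,*
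$$w(v)-w(0)\ \le\ q\,\big(u(v)-u(0)\big)+T(\epsilon_w+q\epsilon_u)+h,\qquad h=\frac{v}{1+q+\dots+q^{T-1}}.$$

*Proof.* For $0\le j\le T$, put $g_j=q^{T-j}h$ and $y_j=g_1+\dots+g_j$. Then $y_0=0$, $y_T=v$, and $qg_j=g_{j-1}$. For $1\le j\le T$, truthfulness gives
$$
\begin{aligned}
w(y_j)-w(y_{j-1})&\le g_j\,x(y_j)+\epsilon_w,\\
q\,\big(u(y_j)-u(y_{j-1})\big)&\ge g_{j-1}\,x(y_{j-1})-q\epsilon_u .
\end{aligned}
$$
Subtract the second line from the first and sum over $j$. The terms involving $x$ telescope to $g_Tx(v)-g_0x(0)\le h$. ∎

#### 3.2.2 Bounds on User Utility

**Lemma 3.3.** *For any true values $\mathbf b$ and any user $i$, no strategy gives the miner and user $i$ joint expected utility above $R+2\epsilon$.*

*Proof.* Take an amount $v$ that does not occur in $\mathbf b_{-i}$. Consider the world consisting of $\mathbf b_{-i}$ and $N$ further users of value $v$. One of these users, say $j$, is confirmed with probability at most $k/N$. Under honest play, the miner and $j$ therefore get at most $R+Mk/N$.

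The miner could instead apply the inclusion rule to just $\mathbf b_{-i}$ and $j$'s bid. By symmetry, the pair would then get $\mu(\mathbf b_{-i},v)+\mathsf{util}^i(\mathbf b_{-i},v)$. Applying $\epsilon$-SCP and letting $N\to\infty$ gives
$$\mu(\mathbf b_{-i},v)+\mathsf{util}^i(\mathbf b_{-i},v)\le R+\epsilon .$$

The left side is the honest payoff of the miner and user $i$ in the world $(\mathbf b_{-i},v)$. By $\epsilon$-SCP again, none of their strategies earns more than $R+2\epsilon$ there. Changing $i$'s true value from $v$ to $b_i$ changes the payoff of any fixed strategy by at most $|v-b_i|$. Now let $v\to b_i$. ∎

#### 3.2.3 Bounds on Miner Revenue

**Lemma 3.4.** $R\le\Lambda$.

*Proof.* Fix a bid vector $\mathbf b$ and a user $i$. Define
$$x(y)=x_i(\mathbf b_{-i},y),\qquad u(y)=\mathsf{util}^i(\mathbf b_{-i},y),\qquad w(y)=u(y)+\mu(\mathbf b_{-i},y).$$
Then $u$ is $\epsilon$-truthful for $x$ by $\epsilon$-UIC, and $w$ is $\epsilon$-truthful for $x$ by $\epsilon$-SCP. Also $u(0)=0$.

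Apply Lemma 3.2 with $v=b_i$, $q=1+\frac1{2k}$, and $T=\lceil 2kL\rceil$. Since $q^{2k}\ge2$, we have $q^T-1\ge 2^L-1=M/(k^2\epsilon)$. Hence
$$h=\frac{b_i(q-1)}{q^T-1}\le\frac{k\epsilon}2,\qquad T(1+q)\le 5kL+\frac52 ,$$
and the lemma gives
$$\mu(\mathbf b)-\mu(\mathbf b_{-i},0)\ \le\ \frac{u(b_i)}{2k}+\Big(5kL+\frac52+\frac k2\Big)\epsilon .$$

By Lemma 3.3, $u(b_i)\le R+2\epsilon$. A fake bid of $0$ costs the miner nothing, so $\epsilon$-MIC gives $\mu(\mathbf b_{-i},0)\le\mu(\mathbf b_{-i})+\epsilon$. Since $\frac1k+\frac72+\frac k2\le5k$, we obtain
$$\mu(\mathbf b)-\mu(\mathbf b_{-i})\ \le\ \frac R{2k}+5k(L+1)\epsilon. \tag{1}$$

Now take any block $B$, and consider the world whose bids are exactly those of $B$. The miner could output $B$ itself, so by $\epsilon$-MIC the expected revenue of this block is at most $\mu(B)+\epsilon$. Delete its at most $k$ bids one at a time using (1). The empty vector earns $0$, so taking the supremum over $B$ gives
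$$R\ \le\ \frac R2+5k^2(L+1)\epsilon+\epsilon .$$
As $R$ is finite, $R\le 10k^2(L+1)\epsilon+2\epsilon\le\Lambda$. ∎

#### 3.2.4 Completing the Proof of Theorem 3.1

The expected revenue is at most $R\le\Lambda$.

One strategy for the miner and user $i$ is to bid truthfully and draw the block from the honest distribution conditioned on including $i$. Revenue is non-negative, so Lemma 3.3 bounds $i$'s conditional utility by $\Lambda+2\epsilon$.

The inclusion probabilities sum to at most $k$. The welfare is therefore at most $\Lambda+k(\Lambda+2\epsilon)$, which proves the last sentence of the theorem.

It remains to recover the constants in the three bullets. If $\ell\ge6$, then $L\le\ell$ gives $\Lambda\le12k^2\epsilon\ell$, and the first two bullets follow. If $\ell\le6$, convexity gives $M=(2^\ell-1)\epsilon\le12\ell\epsilon$. They then follow from the trivial bounds of $kM$ on revenue and $M$ on utility. The third bullet follows from the first two as in the previous paragraph. ∎

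## 4 Impossibility Results in the MPC-Assisted Model

Both results in this section use Lemma 3.2 with $q=1$, so that $h=v/T$. Throughout, $\rho\in(0,1]$.

### 4.1 Bounds on Miner Revenue

**Theorem 4.1** (cf. [SCW22, Theorem 3.4]). *Suppose that an MPC-assisted TFM is Bayesian $\epsilon_u$-UIC, Bayesian $\epsilon_m$-MIC for a $\rho$ fraction of the miners, and Bayesian $\epsilon_s$-SCP for $(\rho,1)$-sized coalitions. Let $\epsilon=\epsilon_u+\epsilon_m+\epsilon_s$. For any block size,*
$$\mathbf E_{\mathbf b\sim\mathcal D^n}[\mu(\mathbf b)]\ \le\ \frac n\rho\Big(\epsilon+2\sqrt\epsilon\;\mathbf E_{X\sim\mathcal D}\big[\sqrt X\big]\Big).$$
*In particular, the expected revenue is $0$ when $\epsilon=0$.*

*Proof.* Call the left side $m_n$ and induct on $n$, starting from $m_0=0$. Let user $n$ bid $y$ while the others bid according to $\mathcal D$. Let $x(y)$ and $u(y)$ be its confirmation probability and truthful utility, and let $\bar\mu(y)$ be the expected revenue.

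Then $u$ is $\epsilon_u$-truthful and $u+\rho\bar\mu$ is $\epsilon_s$-truthful for $x$. MIC gives $\rho\bar\mu(0)\le\rho m_{n-1}+\epsilon_m$. By Lemma 3.2, for every $v\ge0$ and $T\ge1$,
$$\rho\bar\mu(v)\le\rho m_{n-1}+T\epsilon+v/T .$$
For $\epsilon>0$, the choice $T=\lfloor\sqrt{v/\epsilon}\rfloor+1$ makes the last two terms at most $\epsilon+2\sqrt{v\epsilon}$. For $\epsilon=0$, let $T\to\infty$. Averaging over $v\sim\mathcal D$ completes the induction step. ∎

The bound also holds in the plain model with $\rho=1$, where all the deviations used above are available.

### 4.2 Impossibility for Two Colluding Users

The proof in [SCW22] takes $\mathcal D$ to be bounded. A finite mean suffices.

**Theorem 4.2** (cf. [SCW22, Theorem 5.5]). *Let the block size $k$ be finite and let $\mathcal D$ have finite mean. Suppose that an MPC-assisted TFM is Bayesian UIC, Bayesian MIC for a $\rho$ fraction of the miners, and Bayesian $(\rho,2)$-SCP. Then, for every $n$, every player has expected utility $0$ under $\mathbf b\sim\mathcal D^n$.*

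*Proof.* The expected revenue is $0$ by Theorem 4.1. Let $V_i(S)$ be user $i$'s expected utility when the set of users is $S$ and their values are drawn from $\mathcal D$. We first show that
$$V_i(S\cup\{j\})\ge V_i(S)\qquad\text{for } i\in S,\ j\notin S. \tag{2}$$

Let $j$ bid $y$ against $S$, with confirmation probability $x(y)$ and truthful utility $u(y)$. Let $G(y)$ be the expectation of $\mathsf{util}^i+\rho\mu$ in this experiment.

By UIC, $u$ is $0$-truthful for $x$. So is $u+G$, by SCP for the miners, $i$, and $j$, averaged over $i$'s value. Apply Lemma 3.2 to these two functions in both orders and let $T\to\infty$. This shows that $G$ is constant.

If $j$ has value $0$, it may abstain, so SCP gives $G(0)\ge V_i(S)$. Averaging $G$ over $y\sim\mathcal D$ now proves (2).

Let $W_n$ be the total expected utility of $n$ users. By symmetry, it does not depend on their identities. Splitting $tn$ users into $t$ groups and applying (2) repeatedly gives $tW_n\le W_{tn}$. At most $k$ bids are confirmed, so for every $a>0$,
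$$tW_n\ \le\ k\,\mathbf E\Big[\max_{i\le tn}b_i\Big]\ \le\ k\Big(a+tn\,\mathbf E_{X\sim\mathcal D}[\max(X-a,0)]\Big).$$
Divide by $t$, let $t\to\infty$, and then let $a\to\infty$. We get $W_n=0$, and each user's utility is non-negative. ∎

The constancy of $G$ is the idea of [GH05], and the abstention step appears in [SCW22, Lemma 5.4]. The saving is that we need only the inequality (2). The reverse inequality requires the analysis of fake identities in [SCW22, Lemma 5.3].

## A Feasibility: A Mechanism That Matches the Barrier

As in the staircase mechanism of [SCW22], the miner's gain from an extra bid will offset the loss to a higher bidder. We arrange this separately at every bid level $y$. Values and bids lie in $[0,M]$.

> **Layered Staircase Mechanism** (plain model)
>
> **Parameters:** $k$, $M$, and $\epsilon$. Let $\delta=\epsilon/3$ and $\varphi(y)=\delta/(M+k^2\delta-y)$.
>
> **Notation:** For a block $c_1\ge\dots\ge c_t$, let $a_j=k-j+1$ and $r(y)=k-|\{j:c_j>y\}|$.
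>
> - *Inclusion rule.* Include the $k$ highest bids, or all bids if there are fewer.
> - *Confirmation rule.* Confirm $c_j$ with probability $x_j=a_j^2\,\varphi(c_j)$.
> - *Payment rule.* If confirmed, $c_j$ pays $p_j/x_j$, where $p_j=\int_0^{c_j}\big(x_j-r(y)^2\varphi(y)\big)\,dy$.
> - *Miner revenue rule.* If $c_j$ is confirmed, the miner receives $\mu_j/x_j$, where $\mu_j=\big(a_j^2-(a_j-1)^2\big)\int_0^{c_j}\varphi(y)\,dy$.

Put $F=\int_0^M\varphi=\delta\ln(1+M/(k^2\delta))$.

**Theorem A.1.** *This mechanism is $\epsilon$-UIC, strictly MIC, and strictly SCP for coalitions with one user. On suitable bid vectors, it attains expected revenue $k^2F$ and expected social welfare $\Omega(k^3F)$.*

For $M\ge k^2\epsilon$ we have $L\ge1$ and $F=\Theta(\epsilon L)$. Theorems 3.1 and A.1 therefore prove Theorem 1.2.

*Proof.* The function $\varphi$ is increasing and at most $1/k^2$, so $x_j\le 1$. We also have
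$$
\begin{aligned}
c_j>y&\ \Longrightarrow\ r(y)\le a_j-1\ \text{ and }\ x_j\ge a_j^2\varphi(y),\\
c_j\le y&\ \Longrightarrow\ r(y)\ge a_j\ \text{ and }\ x_j\le r(y)^2\varphi(y).
\end{aligned}\tag{3}
$$
The first line gives $0\le\mu_j\le p_j\le c_jx_j$, so the payments and revenue are admissible.

Summing the $\mu_j$ shows that the expected revenue is $\int_0^M(k^2-r^2)\varphi$. Under honest play, a user of value $v$ gets $\int_0^v r^2\varphi$. This also holds for an excluded user, since then $r=0$ on $[0,v)$.

Fix a user of value $v$. Let $s(y)$ be $k$ minus the number of other users' bids above $y$, or $0$ if that is negative. Under honest play, $r=\max(s-1,0)$ on $[0,v)$ and $r=s$ on $[v,M]$.

**SCP and MIC.** Under honest play, the miner and this user together get $k^2F-\int_v^M s^2\varphi$.

Consider any other block. Let $J$ be the positions of the coalition's bids, real or fake. Let $x^*$ be the confirmation probability of the real bid, or $0$ if it is absent. The coalition gets $k^2F-\int_0^M\Delta$, where
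$$\Delta(y)=r(y)^2\varphi(y)+\sum_{j\in J:\,c_j>y}\big(x_j-r(y)^2\varphi(y)\big)-x^*\,\mathbf 1[y<v].$$
Each summand is non-negative by (3). It suffices to show that $\Delta\ge0$ below $v$ and $\Delta\ge s^2\varphi$ from $v$ on.

- Let $y<v$. If the real bid is included and exceeds $y$, keeping only its summand gives $\Delta(y)\ge0$. Otherwise $x^*\le r(y)^2\varphi(y)$ by (3), and again $\Delta(y)\ge0$.
- Let $y\ge v$, and suppose that $m$ of the coalition's bids in the block exceed $y$. Then $r(y)+m\ge s(y)$. If $m=0$, we are done. Otherwise the first such bid has $a_j\ge r(y)+m$. Keeping only its summand gives $\Delta(y)\ge x_j\ge s(y)^2\varphi(y)$.

This proves SCP. The same calculation with $v=0$ and no real bid proves MIC.

**$\epsilon$-UIC.** Suppose that the user bids $z$, possibly adding fake bids, and that the miner is honest. Payments are non-negative, so we may assume that the real bid is included, in position $j$. The user's utility is then at most
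$$\int_0^z r^2\varphi+(v-z)x_j .$$
Here $r\le\max(s-1,0)$ on $[0,z)$, and $r\le s$ everywhere.

If $z\ge v$, then (3) gives $\int_v^z r^2\varphi\le(z-v)x_j$, so the user gains nothing.

If $z<v$, then (3) gives $s\ge a_j$ on $[z,v)$. The gain is therefore at most
$$(v-z)\,a_j^2\varphi(z)-(a_j-1)^2\int_z^v\varphi .$$
Put $\tau=(v-z)/(M+k^2\delta-z)\in(0,1)$ and $\theta=(a_j-1)\tau$. Then $(v-z)\varphi(z)=\delta\tau$, and
$$\int_z^v\varphi=-\delta\ln(1-\tau)\ge\delta(\tau+\tau^2/2).$$
So the gain is at most $\delta(\tau+2\theta-\theta^2/2)\le3\delta=\epsilon$.

**Revenue and welfare.** Suppose that there are exactly $t\le k$ users, all of value $M$. The miner gets $(k^2-(k-t)^2)F$, and each user gets $(k-t)^2F$. Taking $t=k$ gives revenue $k^2F$. Taking $t=\lceil k/2\rceil$ gives welfare $\big(k^2+(t-1)(k-t)^2\big)F=\Omega(k^3F)$. ∎
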